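# The quasi-static limit of open ASEP by counting sign changes

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Masi, Marchesani, Olla and Xu proved that the open asymmetric simple exclusion process with slowly varying reservoirs follows the stationary phase diagram. We give a short, self-contained proof that treats Liggett and reversible boundaries together. It uses only the basic coupling, conservation of particles and variance bounds for Bernoulli variables. It also removes the sign condition on the boundary data and works on every time scale longer than the hyperbolic one.

## 1. The theorem

Consider the exclusion process $\eta(t)\in\{0,1\}^N$ on a time interval $[s,s']$. Particles jump to an empty neighbouring site, at rate $v+b$ to the right and at rate $b$ to the left. They are created and removed at rates $\alpha(t),\gamma(t)$ at site $1$, and at rates $\delta(t),\beta(t)$ at site $N$. All rates are multiplied by a speed $\theta=\theta_N$.

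Let $\rho_\pm:[s,s']\to(0,1)$ and $\lambda_\pm:[s,s']\to(0,\infty)$ be continuous. The two models of [3] are as follows.

**(L) Liggett boundaries.** For a fixed $p\in(\frac12,1]$, take $v=2p-1$, $b=1-p$ and
$$
\alpha=p\rho_-,\quad \gamma=(1-p)(1-\rho_-),\quad \delta=(1-p)\rho_+,\quad \beta=p(1-\rho_+).
$$

**(R) Reversible boundaries.** For a fixed $v\in(0,1]$, take $b=(\sigma_N-v)/2\ge0$ and
$$
\alpha=\tilde\sigma_N\lambda_-\rho_-,\quad \gamma=\tilde\sigma_N\lambda_-(1-\rho_-),\quad \delta=\tilde\sigma_N\lambda_+\rho_+,\quad \beta=\tilde\sigma_N\lambda_+(1-\rho_+),
$$
where $\sigma_N/N\to0$ and $\tilde\sigma_N\to\infty$.

When $(\rho_-,\rho_+)$ is off the critical line $\Theta=\{(x,1-x):0<x<\frac12\}$, put
$$
\rho=\begin{cases}
\rho_- &\text{if } \rho_-<\frac12,\ \rho_-+\rho_+<1 \quad\text{(low density)},\\
\rho_+ &\text{if } \rho_+>\frac12,\ \rho_-+\rho_+>1 \quad\text{(high density)},\\
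\frac12 &\text{if } \rho_-\ge\frac12\ge\rho_+ \quad\text{(maximal current)}.
\end{cases}
$$
This is formula (3.6) of [3], with the misprint $\rho_->\frac12$ in its second line corrected as in [10, §2.3]. Let $\nu_c$ denote the Bernoulli product measure of density $c$.

**Theorem 1.** *In case (L) or (R), suppose that $\theta_N/N\to\infty$ and that $(\rho_-(t),\rho_+(t))\notin\Theta$ for almost every $t$. Then, for any laws of $\eta(s)$, any $d\ge1$, any $f:\{0,1\}^d\to\mathbb R$ and any continuous $\varphi$ on $[0,1]\times[s,s']$,*
$$
\int_s^{s'}\mathbb E\left|\frac1N\sum_{i=0}^{N-d}\varphi\Big(\frac iN,t\Big)f\big(\eta_{i+1}(t),\dots,\eta_{i+d}(t)\big)-\nu_{\rho(t)}(f)\int_0^1\varphi(x,t)\,dx\right|dt\longrightarrow0 .
$$

### Previous results

De Masi, Marchesani, Olla and Xu [3, Theorems 3.2 and 3.3] proved convergence in probability of the time integral, for $\theta_N=N^{1+a}$ with $a>0$. They also assume that:

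- the boundary data are $C^1$, and $\rho_--\rho_+$ keeps its sign;
- in case (L), $a>\frac12$;
- in case (R), $\sigma_N\tilde\sigma_N\gg\sqrt N$ and $N^a\sigma_N\gg\sqrt N$.

Their proof uses entropy production bounds, logarithmic Sobolev inequalities, Young measures, microscopic boundary entropy–entropy flux pairs and a coupling. I know of no other proof of their theorems.

For constant rates, the phase diagram is due to Liggett [7], to Derrida, Evans, Hakim and Pasquier [4], and to Uchiyama, Sasamoto and Wadati [9]. Bahadoran [1] proved hydrodynamic and hydrostatic limits for constant Liggett boundaries, using uniqueness of measure-valued entropy solutions. Gantert, Nestoridi and Schmid [6] proved linear mixing times in the low and high density phases, for fixed rates.

### What is new

Theorem 1 contains both theorems of [3] and drops the three assumptions listed above. The main contribution is the proof in Sections 2–4. It uses no entropy, functional inequality, limit measure or PDE, and it quotes no result from the references.

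On a short time interval, we bound $\eta$ from above by a *barrier*: a process with constant reservoirs, started from the full configuration. The difference between a barrier and any coupled equilibrium process changes sign at most twice. This gives local equilibrium for the barrier, and the current at one boundary then determines its density.

Several ingredients are classical. Counting sign changes goes back to Liggett [8]. Interfaces with coupled equilibria were used for hydrodynamics on $\mathbb Z$ by Ferrari [5] and by Bahadoran, Mountford, Ravishankar and Saada [2, §4.3]. Comparisons of densities and currents appear in [7] and [3]. The effective densities below are the usual parameters of the phase diagram [9].

Throughout, $g(u)=u(1-u)$, and dependence on $N$ is mostly suppressed.

## 2. One coupling for both models

### Effective densities

In both models the boundary rates can be written as
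$$
\alpha=(v+b_0)\hat\rho_-,\quad \gamma=b_0(1-\hat\rho_-),\quad \delta=b_N\hat\rho_+,\quad \beta=(v+b_N)(1-\hat\rho_+), \tag{1}
$$
where $b_0(t),b_N(t)\ge0$ and $\hat\rho_\pm(t)\in(0,1)$ are continuous, and $\hat\rho_\pm\to\rho_\pm$ uniformly as $N\to\infty$.

In case (L), take $b_0=b_N=b$ and $\hat\rho_\pm=\rho_\pm$. In case (R), define $\hat\rho_\pm$ by
$$
\frac{\alpha}{\hat\rho_-}-\frac{\gamma}{1-\hat\rho_-}=v,\qquad \frac{\beta}{1-\hat\rho_+}-\frac{\delta}{\hat\rho_+}=v .
$$
Each left side is a strictly monotone bijection from $(0,1)$ onto $\mathbb R$, so the solutions are unique and continuous in $t$. Then (1) holds with $b_0=\gamma/(1-\hat\rho_-)$ and $b_N=\delta/\hat\rho_+$. Clearing denominators gives
$$
\tilde\sigma_N\lambda_\pm\,|\hat\rho_\pm-\rho_\pm|=v\,g(\hat\rho_\pm)\le v/4,
$$
which proves the uniform convergence.

From now on we use only (1) with these properties, together with $b/N\to0$ and $\theta/N\to\infty$. No bound on the size of $b_0$ or $b_N$ is needed.

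### The coupling

Add two auxiliary sites $0$ and $N+1$, and set $b_i=b$ for $0<i<N$. Give each bond $(i,i+1)$, $0\le i\le N$, two Poisson clocks:

- At rate $\theta(v+b_i(t))$, sort the two occupation values on the bond into increasing order.
- At rate $\theta b_i(t)$, sort them into decreasing order.

Each ring of a boundary bond carries a uniform mark $U\in(0,1)$. All clocks and marks are independent of each other and of $\eta(s)$.

A *process with reservoirs $(l,r)$*, where $l,r\in[0,1]$ may depend on time, follows these clocks. Just before a boundary bond is sorted, its auxiliary site receives the value $\mathbf 1\{U<l\}$ on the left, or $\mathbf 1\{U<r\}$ on the right. After sorting, the value at the auxiliary site is discarded. By (1), $\eta$ is the process with reservoirs $(\hat\rho_-,\hat\rho_+)$.

All processes below use the same clocks and marks. Since $\min$ and $\max$ are nondecreasing, **each process is sitewise nondecreasing in its initial state and in its two reservoirs.**

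For $c\in[0,1]$, let $\xi^c$ have reservoirs $(c,c)$ and initial state $\xi^c_i(s)=\mathbf 1\{U_i<c\}$, where the $U_i$ are further independent uniform variables. Then $\xi^c$ is nondecreasing in $c$, with $\xi^0\equiv0$ and $\xi^1\equiv1$.

**Lemma 2.** *For every $t$, the law of $\xi^c(t)$ is $\nu_c$.*

*Proof.* Let $0<c<1$ and fix a configuration $\omega$. Under $\nu_c$, compute the probability flow into $\omega$ minus the flow out of $\omega$, and divide by $\theta\nu_c(\omega)$.

A bulk bond contributes $v(\omega_{i+1}-\omega_i)$. The left bond contributes $(v+b_0)(1-c)-b_0(1-c)$ if $\omega_1=1$, and $b_0c-(v+b_0)c$ if $\omega_1=0$. In both cases this is $v(\omega_1-c)$. Likewise the right bond contributes $v(c-\omega_N)$. The sum is zero at every time, so $\nu_c$ solves the forward equation. ∎

## 3. Barriers

Fix an interval $I=[t_0,t_1]\subset[s,s']$ of positive length and constants $l,r\in[0,1]$, all independent of $N$. The *barrier* $\zeta=\zeta^{l,r}$ is the process with reservoirs $(l,r)$ started at time $t_0$ with every site occupied. By monotonicity,
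$$
\zeta^{l,r}\ge\xi^{\min(l,r)}\quad\text{on } I. \tag{2}
$$

Let $M=\lfloor N^{1/5}\rfloor$ and $k=M^3$. Choose a window $W$ of $k$ consecutive sites in $\{1,\dots,N\}$, uniformly and independently of everything else. Expectations include this choice. Set
$$
A(\omega)=\frac1k\sum_{i\in W}\omega_i,\qquad B(\omega)=\frac1k\sum_{i:\ i,i+1\in W}\omega_i(1-\omega_{i+1}).
$$
Averaging over $W$ alone gives, uniformly in $\omega$,
$$
\mathbb E_WA(\omega)=\frac1N\sum_{i=1}^N\omega_i+o(1),\qquad \mathbb E_WB(\omega)=\frac1N\sum_{i=1}^{N-1}\omega_i(1-\omega_{i+1})+o(1), \tag{3}
$$
because $1\ll k\ll N$.

**Lemma 3 (local equilibrium).** *Uniformly in $t\in I$,*
$$
\mathbb E\,\big|B(\zeta(t))-g\big(A(\zeta(t))\big)\big|=O(1/M).
$$

*Proof.* **Step 1: for each $c$, the difference $\zeta-\xi^c$ changes sign at most twice.** List its nonzero entries from left to right, as a word in the letters $+$ and $-$. Add one letter in front: $+$ if $l\ge c$, and $-$ otherwise. Add one at the end: $+$ if $r\ge c$, and $-$ otherwise. At time $t_0$ all inner letters are $+$, so the word has at most two sign changes.

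If a bond carries two opposite letters, then each process has one particle on it, and sorting deletes both letters. In every other case, sorting leaves the word unchanged. Filling an auxiliary site either adds no letter or repeats the adjacent end letter. Discarding its value deletes at most one letter. Repeating or deleting letters never increases the number of sign changes, so the claim holds throughout $I$.

**Step 2: on most windows, $\zeta$ lies between two close equilibria.** Fix $t$ and let $\Gamma=\{0,\frac1M,\frac2M,\dots,1\}$. Call $W$ *bad* if $\zeta-\xi^c$ takes both signs on $W$ for some $c\in\Gamma$. Each sign change lies within at most $k$ windows, so Step 1 gives
$$
\mathbb P(W\text{ is bad})\le\frac{2k(M+1)}{N-k+1}=O(1/M).
$$
If $W$ is not bad, let $c$ be the largest element of $\Gamma\setminus\{1\}$ with $\xi^c\le\zeta$ on $W$. It exists because $\xi^0\equiv0$. By maximality, or by $\xi^1\equiv1$ when $c=1-\frac1M$,
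$$
\xi^c\le\zeta\le\xi^{c+1/M}\quad\text{on }W. \tag{4}
$$

**Step 3: a variance bound.** Put $D=B-g(A)$ and
$$
Z=\max_{c\in\Gamma}\Big(|A(\xi^c)-c|+|D(\xi^c)|\Big).
$$
For fixed $c$, Lemma 2 shows that $A(\xi^c)-c$ and $B(\xi^c)-g(c)$ have second moments $O(1/k)$, since summands involving disjoint sites are independent. As $g$ is $1$-Lipschitz on $[0,1]$, the same holds for $D(\xi^c)$. Bounding the maximum of the squares by their sum gives $\mathbb EZ^2=O(M/k)=O(1/M^2)$.

Changing one site of $W$ changes $D$ by at most $3/k$. Hence (4) implies
$$
|D(\zeta)|\le|D(\xi^c)|+3\big(A(\xi^{c+1/M})-A(\xi^c)\big)\le 7Z+3/M .
$$
On bad windows use $|D|\le1$, and take expectations. ∎

Write $\langle Y\rangle=|I|^{-1}\int_I\mathbb E\,Y(t)\,dt$.

**Lemma 4 (current bounds).** *As $N\to\infty$,*
$$
\langle g(A(\zeta))\rangle\ge g(r)-o(1)\quad\text{if } l\ge r,\qquad\quad \langle g(A(\zeta))\rangle\le g(l)+o(1)\quad\text{if } l\le r .
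$$

*Proof.* We have $\frac d{dt}\mathbb E\zeta_i=\theta\,\mathbb E(j_{i-1}-j_i)$, with currents
$$
\begin{aligned}
j_i&=v\zeta_i(1-\zeta_{i+1})+b(\zeta_i-\zeta_{i+1})\qquad(0<i<N),\\
j_0&=(v+b_0)\,l\,(1-\zeta_1)-b_0(1-l)\zeta_1=v\,g(l)-(vl+b_0)(\zeta_1-l),\\
j_N&=(v+b_N)(1-r)\zeta_N-b_N\,r\,(1-\zeta_N)=v\,g(r)+\big(v(1-r)+b_N\big)(\zeta_N-r).
\end{aligned}
$$
Integrating over $I$ gives $|\langle j_{i-1}\rangle-\langle j_i\rangle|\le1/(\theta|I|)$. So all the $\langle j_i\rangle$ agree up to $N/(\theta|I|)=o(1)$.

Average over $0<i<N$. The terms $b(\zeta_i-\zeta_{i+1})$ telescope and contribute $O(b/N)=o(1)$. By (3) and Lemma 3, both $\langle j_0\rangle$ and $\langle j_N\rangle$ therefore equal
$$
v\langle B(\zeta)\rangle+o(1)=v\langle g(A(\zeta))\rangle+o(1).
$$
If $l\ge r$, then $\mathbb E\zeta_N\ge r$ by (2), so $\mathbb Ej_N\ge v\,g(r)$. If $l\le r$, then $\mathbb E\zeta_1\ge l$, so $\mathbb Ej_0\le v\,g(l)$. ∎

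**Proposition 5 (upper bound).** *Suppose that $r\ge\frac12$, and that $\hat\rho_-\le l$ and $\hat\rho_+\le r$ on $I$ for all large $N$. Put $R=l$ if $l+r<1$, and $R=r$ otherwise. Then*
$$
\Big\langle\frac1N\sum_{i=1}^N(\eta_i-\xi^R_i)^+\Big\rangle\longrightarrow0 .
$$

*Proof.* Let $u=A(\zeta^{1,r})$. We have
$$
g(r)-g(u)=(u-r)^2+(2r-1)(u-r).
$$
The last term has nonnegative expectation, by (2) and $r\ge\frac12$. So the first bound of Lemma 4 gives
$$
\langle(u-r)^2\rangle\to0. \tag{5}
$$

Suppose now that $l+r<1$, so that $l<r$. Let $w=A(\zeta^{l,r})$. By monotonicity, $A(\xi^l)\le w\le u$. We have
$$
g(w)-g(l)=(1-l-r)(w-l)+(w-l)(r-w),
$$
and
$$
(w-l)(r-w)\ge-\operatorname{dist}(w,[l,r])\ge-|A(\xi^l)-l|-|u-r| .
$$
The average of the right side tends to $0$, by Lemma 2 and (5). So the second bound of Lemma 4 gives $(1-l-r)\langle w-l\rangle\le o(1)$, that is,
$$
\langle w\rangle\le l+o(1). \tag{6}
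$$

Take $\zeta=\zeta^{l,r}$ if $l+r<1$, and $\zeta=\zeta^{1,r}$ otherwise. This barrier dominates both $\eta$ and $\xi^R$ on $I$, so $(\eta_i-\xi_i^R)^+\le\zeta_i-\xi^R_i$. By (3), the quantity in the proposition is at most $\langle A(\zeta)\rangle-R+o(1)$. Now apply (6) or (5), respectively. ∎

## 4. Proof of Theorem 1

**Freezing the reservoirs.** Divide $[s,s']$ into $n$ equal intervals. On each such interval $I$, take
$$
l=\min\Big\{1,\ \max_I\rho_-+\frac1n\Big\},\qquad r=\min\Big\{1,\ \max_I\big(\rho_+\vee\tfrac12\big)+\frac1n\Big\}.
$$
Proposition 5 applies, because $\hat\rho_\pm\to\rho_\pm$ uniformly. Let $R_n(t)$ be the step function formed by the resulting values of $R$.

At every noncritical time $t$, we have $R_n(t)\to\rho(t)$ as $n\to\infty$. Indeed, the low density phase is exactly the case $\rho_-+(\rho_+\vee\frac12)<1$. There $l+r<1$ for large $n$, and $R_n=l\to\rho_-$. In the other two phases $l+r\ge1$ for all $n$, and $R_n=r\to\rho_+\vee\frac12=\rho$.

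Write $\xi(t)=\xi^{\rho(t)}(t)$. The family $\xi^c$ is ordered, so $\mathbb E|\xi_i^c-\xi_i^{c'}|=|c-c'|$. Thus Proposition 5 gives, for each $n$,
$$
\limsup_{N\to\infty}\int_s^{s'}\frac1N\sum_{i=1}^N\mathbb E(\eta_i-\xi_i)^+\,dt\le\int_s^{s'}|R_n-\rho|\,dt. \tag{7}
$$
The right side tends to $0$ by bounded convergence, so the left side is $0$. In particular, with $m_N=\frac1N\sum_i\mathbb E\eta_i$,
$$
\limsup_{N\to\infty}\int_s^{s'}(m_N-\rho)\,dt\le0. \tag{8}
$$

**Exchanging particles and holes.** The process $\eta'_i=1-\eta_{N+1-i}$ has the same bulk rates as $\eta$. Its boundary rates again have the form (1), with $b_0$ and $b_N$ exchanged and with reservoirs $(1-\hat\rho_+,1-\hat\rho_-)$. This change preserves $\Theta$ and replaces $\rho$ by $1-\rho$ and $m_N$ by $1-m_N$. Applying (8) to both $\eta$ and $\eta'$ shows that $\int_s^{s'}(m_N-\rho)\,dt\to0$. Since $|x|=2x^+-x$, this and (7) give
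$$
\int_s^{s'}\frac1N\sum_{i=1}^N\mathbb E|\eta_i(t)-\xi_i(t)|\,dt\longrightarrow0. \tag{9}
$$

**Local functions.** Replacing $\eta(t)$ by $\xi(t)$ changes the spatial average in Theorem 1 by at most
$$
2d\,\|f\|_\infty\|\varphi\|_\infty\,\frac1N\sum_{i=1}^N|\eta_i(t)-\xi_i(t)|,
$$
which is negligible by (9). The configuration $\xi(t)$ has law $\nu_{\rho(t)}$. So its spatial average has variance $O(1/N)$, and its mean is a Riemann sum converging to $\nu_{\rho(t)}(f)\int_0^1\varphi(x,t)\,dx$. Both statements are uniform in $t$. This proves Theorem 1. ∎

## 5. Complement: the current on the critical line

Remark 4 of [3] adds that the current converges on $\Theta$ as well. This also follows. Put
$$
G=\min\big\{g(\rho_-\wedge\tfrac12),\ g(\rho_+\vee\tfrac12)\big\},
$$
which equals $g(\rho)$ off $\Theta$ and $g(\rho_-)$ on $\Theta$.

**Corollary 6.** *In the setting of Theorem 1, but without the assumption about $\Theta$,*
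$$
\int_s^{s'}\frac1N\sum_{i=1}^{N-1}\varphi\Big(\frac iN,t\Big)\eta_i(1-\eta_{i+1})\,dt\longrightarrow\int_s^{s'}\!\!\int_0^1\varphi(x,t)\,G(t)\,dx\,dt\quad\text{in probability.}
$$

*Proof.* By approximation, we may pass between continuous $\varphi$ and indicators of rectangles $K\times I$. Let $h_i$ be the net number of particles crossing $(i,i+1)$ to the right during $I$. Conservation of particles gives $|h_i-h_N|\le N$.

For $0<i<N$, let $j_i$ now denote the bulk currents of $\eta$. The variables $h_i-\theta\int_Ij_i\,dt$ are terminal values of orthogonal martingales, each with variance at most $\theta(v+b)|I|$. Summing over $i/N\in K$ and dividing by $\theta N$ gives, in probability,
$$
v\int_I\frac1N\sum_{0<i<N,\ i/N\in K}\eta_i(1-\eta_{i+1})\,dt=\big(|K|+o(1)\big)\frac{h_N}{\theta}+o(1).
$$
So the claim is equivalent to $h_N/\theta\to v\int_IG\,dt$ in probability, for every $I$. By Theorem 1, whose proof covers all rates of the form (1), this holds when the data avoid $\Theta$ almost everywhere.

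For all but countably many small $\varepsilon>0$, both pairs $(\rho_-\pm\varepsilon,\rho_+)$ avoid $\Theta$ almost everywhere. Let $\eta^\pm$ have reservoirs $(\hat\rho_-\pm\varepsilon,\hat\rho_+)$ and the same initial state as $\eta$. Then $\eta^-\le\eta\le\eta^+$. The three processes share their right reservoir, and the net exit at each ring of bond $(N,N+1)$ is nondecreasing in the occupation of site $N$. Hence $h_N^-\le h_N\le h_N^+$. Shifting $\rho_-$ by $\pm\varepsilon$ changes $G$ by at most $\varepsilon$, so letting $\varepsilon\to0$ finishes the proof. ∎
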